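\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Sharp Transition, Orbit Periods and Lifetime of Memories in Transition Matrix Models of Cyclically Deformed Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the transition matrix model of Fiocco, Foffi and Sastry in the limit of a large number $M$ of inherent structures. We prove that its transition from absorbing to recurring states is sharp. It occurs at the amplitude $\gamma_c=\ln(\frac12 M\ln M)/4\tau$, where $\tau$ is the rate of instabilities, and has relative width $1/\ln M$. We obtain the scaling function, the distribution of the recurring fraction over landscapes, and the joint distribution of transients and periods. The solution extends to a broad class of distributions of stability ranges. For bounded ranges, $\gamma_c$ is independent of $M$ and transients diverge as a power law. Finally, we give a necessary and sufficient condition for multiple memories to persist in the thermodynamic limit. The original model never meets it, and retains only the largest training amplitude.
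\end{abstract}

\maketitle

\section{INTRODUCTION}

A disordered solid that is sheared back and forth may settle into a repeating motion, or it may keep rearranging. In athermal quasi-static (AQS) simulations of glasses, a critical strain amplitude separates these outcomes~\cite{ffs13,regev13}. Below it, a sample records the amplitude at which it was trained, and it can hold several amplitudes however long the training lasts~\cite{ffs14,adhikari}. Sheared suspensions instead forget all but the largest, unless noise or large strains keep them rearranging~\cite{keim11,keim13}.

To isolate the origin of this behavior, Fiocco, Foffi and Sastry introduced the transition matrix (TM) model~\cite{ffs15}. It has $M$ energy minima, or inherent structures, which strain creates and destroys. The transitions between them are chosen at random and then frozen. Numerically, the model showed memory effects and a crossover from fixed points to longer orbits, at an amplitude that drifts upward with $M$. Its authors left three questions open: whether the transition is sharp in the thermodynamic limit, whether the orbits are short or long, and under which conditions memories persist.

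Later work has followed two routes. Mungan and Witten~\cite{mw} kept the transitions frozen and studied related ensembles of maps by numerical sampling, guided by the $\sqrt M$ periods of uniform random maps. Frozen transition graphs have also been extracted from atomistic simulations~\cite{msdr}. The other route treats the dynamics as a stochastic process that stops on reaching a state stable over the whole cycle. This has given analytical absorption times for mesostate models~\cite{sastry21,ms21} and, recently, for an elastoplastic model~\cite{wf}. In these calculations the outcome of an event is drawn anew each time, so periodic orbits of the frozen dynamics do not arise. To our knowledge, the three questions have remained unanswered.

Here we answer them, with proofs, for the TM model and for a generalization of it. The transition results from a race between absorption in a stable state, as in Refs.~\cite{sastry21,ms21}, and the first repetition of an event, as in random maps. The limit laws that emerge are of the kind known for maps with independent images~\cite{fo,df,burtin,pitman,ap}. Those results do not apply directly, because the images under a TM cycle are dependent: trajectories merge within a cycle, and both directions of shear use the same landscape. This dependence enters the critical amplitude and the periods.

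We proceed in the following order. Section~\ref{model} defines the model. Section~\ref{transition} treats the dynamical transition and Sec.~\ref{memory} the memory effects. Section~\ref{concl} concludes, and two appendices contain the main proofs.

\section{TRANSITION MATRIX MODEL}
\label{model}

\subsection{Construction of the $P$ matrix}

In Ref.~\cite{ffs15}, each structure is destroyed at rate $\tau$ per unit strain and is replaced by a new one. Reversing the strain exchanges creation and destruction. We let the new structure inherit the index of the old one, and call the sequence of structures sharing an index a \emph{track}. For vanishing strain step, the model is then a case of the following construction.

\begin{enumerate}
\item There are $M$ independent tracks. Each is a copy of the strain axis, cut into intervals by a stationary renewal process. An interval is the stability range of one structure. Its width $W>0$ has mean $1/\tau$.
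\item Each end of each interval, which we call an \emph{exit}, carries a target track. Targets are independent, uniform among the $M$ tracks, and fixed once and for all.
\item When the strain leaves the occupied interval, the system jumps to the target of that exit. It occupies the structure of that track that lies just beyond the current strain.
\end{enumerate}

The cycle $0\to\gamma_{max}\to-\gamma_{max}\to0$ defines a map $P$ on the $M$ structures present at zero strain. The \emph{original} model has exponentially distributed $W$. In general we set
\begin{equation}
f(y)=\tau\,\Prob(W>y),\qquad S(y)=\int_y^\infty f ,
\end{equation}
and assume only that, for some constant $\bar w$,
\begin{equation}
S(y)\le \bar w f(y)\quad\text{for all }y\ge0 .
\label{hyp}
\end{equation}
This holds for exponential $W$ and for every bounded $W$. The distribution of $W$ is kept fixed as $M\to\infty$.

At a given strain, the structure of a track extends a distance $W_-$ behind and $W_+$ ahead. By stationarity,
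\begin{equation}
\Prob(W_->a,\ W_+>b)=S(a+b).
\label{fresh}
\end{equation}

\subsection{Classification of states}

As in Ref.~\cite{ffs15}, fixed points of $P$ are called \emph{absorbing}, and points on longer orbits \emph{recurring}. The order parameter $R$ is the fraction of structures that are recurring or are eventually mapped to a recurring one. It is a random variable, since it depends on the landscape.

We call a structure, and its track, \emph{elastic} if its range contains $[-\gamma_{max},\gamma_{max}]$. With
\begin{equation}
L=2\gamma_{max},\qquad \Lambda=\tau L,\qquad q=S(L),
\end{equation}
the number $M_e$ of elastic tracks is binomial with mean $qM$.

Start from a uniformly chosen structure. Until some track is drawn twice, the successive tracks are independent and uniform. The probability of such a repetition before an elastic track is drawn is thus at most $\sum_{j\ge1}(1-M_e/M)^j j/M\le M/M_e^2$. By Chebyshev's inequality, $M_e\ge qM/2$ except with probability at most $4/qM$. Hence
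\begin{equation}
\E R\le \frac{8}{q^2M}.
\label{crude}
\end{equation}
A transition can therefore occur only where $q\to0$.

\subsection{Statistics of the jumps}

We locate a jump by $X=(u,\pm)$, where $u\in(0,L)$ is the strain covered since the last turning point and the sign is the direction of shear. If every jump landed on a newly generated non-elastic track, the $X$'s would form a Markov chain $Q$. By Eq.~\eqref{fresh}, the next position $v$ would have density
\begin{equation}
\begin{array}{ll}
\dfrac{f(v-u)}{1-q}, & u<v<L\ \text{ (same direction)},\\[9pt]
\dfrac{f(v)}{1-q}, & L-u<v<L\ \text{ (reversal)}.
\end{array}
\label{kernel}
\end{equation}
For $q\le1/2$ this chain has a unique stationary law $\pi$ (Appendix~\ref{appA}). By symmetry $\pi$ has density $p(u)/2$ in each direction, where $\int_0^Lp=1$ and
\begin{equation}
(1-q)p(v)=\int_0^v p(u)f(v-u)\,du+f(v)\int_{L-v}^L p .
\label{stat}
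\end{equation}
The mean number $\nu$ of jumps between turning points is given by
\begin{equation}
\frac1\nu=\int_0^L p(u)\,\frac{S(L-u)-q}{1-q}\,du .
\label{nu}
\end{equation}
We also define
\begin{align}
m(v,W)&=\int_{\max(v-W,0)}^v p+\mathbf 1_{W>v}\int_{L-v}^L p ,\label{m}\\
c&=\frac{\tau}{2(1-q)}\int_0^L\E\big[m(v,W)^2\big]\,dv .\label{c}
\end{align}
Here $m/2$ is the $\pi$-weight of the jumps that can feed an exit at position $v$ of a structure of width $W$. The second term counts jumps made before the last turning point. As shown in Appendix~\ref{appA}, $c$ is the probability that two independent jumps onto the same non-elastic track lead to the same exit.

Equation~\eqref{stat} reads $\tau\,\E m=(1-q)p$. Since $\E m^2\ge(\E m)^2$ and $\int p^2\ge1/L$,
\begin{equation}
\frac{1-q}{2\Lambda}\le c\le1 .
\label{cbound}
\end{equation}

\section{RESULTS: dynamical transition}
\label{transition}

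\subsection{General stability ranges}

The transition is governed by a number of jumps $J$, a number of cycles $T$ and a scaling variable $z_M$:
\begin{equation}
J=\sqrt{M/c},\qquad T=\frac{J}{2\nu},\qquad z_M=qJ .
\end{equation}

\textbf{Result 1.} \emph{Let $M\to\infty$, with amplitudes such that $q\to0$, $\Lambda\le M^{1/10}$ and $z_M\to z\in[0,\infty]$.}
\begin{enumerate}
\item \emph{With $G$ a standard Gaussian variable,}
\begin{equation}
R\ \longrightarrow\ \frac{G^2}{G^2+z^2}
\label{law}
\end{equation}
\emph{in distribution, the limit being $0$ if $z=\infty$. In particular,}
\begin{equation}
\E R\to F(z)=1-z\,e^{z^2/2}\int_z^\infty e^{-t^2/2}dt .
\label{F}
\end{equation}
\item \emph{If $z<\infty$, a uniformly chosen structure has one of two fates in the limit. Either it reaches an elastic structure after $tT$ cycles, with probability density}
\begin{equation}
z\,e^{-zt-t^2/2},
\label{abs}
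\end{equation}
\emph{or it enters after $sT$ cycles an orbit of period $\ell T$, with joint density}
\begin{equation}
e^{-z(s+\ell)-(s+\ell)^2/2},\qquad s,\ell>0 .
\label{per}
\end{equation}
\item \emph{If $z=\infty$, it reaches an elastic structure with probability tending to one. The number of cycles needed, multiplied by $2\nu q$, tends to an exponential variable of mean one.}
\end{enumerate}

The probabilities in items 2 and 3 include the average over landscapes. The proof is in Appendix~\ref{appA}.

Equation~\eqref{law} shows that $R$ is not self-averaging in the critical window $0<z<\infty$. Moreover $T\to\infty$, so non-elastic orbits of bounded period attract a vanishing fraction of the structures. This includes fixed points that undergo jumps during the cycle.

\subsection{The original model}

For exponential $W$ we have $q=e^{-\Lambda}$. In units where $\tau=1$, Eq.~\eqref{stat} is solved exactly by
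\begin{equation}
p(v)=\frac{1-e^{-v}}{Z},\qquad Z=\Lambda-1+q .
\end{equation}
Indeed, $Z$ times the two terms on its right side are $1-e^{-v}-ve^{-v}$ and $ve^{-v}-q(1-e^{-v})$. Equation~\eqref{nu} then gives $\nu=(1-q)Z/(1-q^2-2q\Lambda)$, so $\nu\sim\Lambda$ for large $\Lambda$.

Next, $Zm=W-e^{-v}(e^W-1)$ for $W<v$, and $0\le Zm\le2W$ always. By dominated convergence, $\E(Zm)^2\to\E W^2=2$ as $v\to\infty$, uniformly in $L>v$. Hence $c\sim1/\Lambda$. Restoring $\tau$,
\begin{equation}
z_M\sim e^{-\Lambda}\sqrt{\Lambda M},\qquad
T\sim\sqrt{\frac{M}{8\tau\gamma_{max}}} .
\label{zexp}
\end{equation}

Now define
\begin{equation}
\gamma_c=\frac1{4\tau}\ln\frac{M\ln M}{2},\qquad y=2\tau(\gamma_{max}-\gamma_c).
\label{gc}
\end{equation}
At fixed $y$ one has $z_M\to e^{-y}$, and $e^{-\Lambda}\sqrt\Lambda$ decreases for $\Lambda>1/2$. Result 1 and Eq.~\eqref{crude} therefore give, for $\Lambda\le M^{1/10}$,
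\begin{equation}
\E R\to
\begin{cases}
0, & y\to-\infty,\\
F(e^{-y}), & y\text{ fixed},\\
1, & y\to+\infty .
\end{cases}
\end{equation}
Several consequences follow.

\begin{itemize}
\item The transition is sharp in $\gamma_{max}/\gamma_c$, with a width of order $1/\ln M$. At fixed $\tau\gamma_{max}$ the model is always absorbing as $M\to\infty$. This accounts for both the sharpening and the drift reported in Ref.~\cite{ffs15}.

\item The scaling function is asymmetric, with $F\sim e^{2y}$ below the transition and $1-F\sim\sqrt{\pi/2}\,e^{-y}$ above it. The fitting form $b/[1+(\gamma_c/\gamma_{max})^a]$ of Ref.~\cite{ffs15} becomes a symmetric logistic curve when it is sharp, so it is not the limiting shape.

\item Periods near the transition are of order $\sqrt{M/\ln M}$. They are neither of order one nor of order $M$, the two cases contemplated in Ref.~\cite{ffs15}.

\item The model depends on $\tau$ only through $\tau\gamma_{max}$. For a system of $n$ particles it is natural to take $M=e^{\sigma n}$ and an extensive rate $\tau=\tau_0n$. Then
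\begin{equation}
\gamma_c=\frac{\sigma}{4\tau_0}+\frac{\ln(\sigma n/2)}{4\tau_0n}.
\end{equation}
The transition now has a finite location and a width of order $1/n$. For large $n$, $\gamma_c$ \emph{decreases} with size. The upward drift, noted in Ref.~\cite{ffs15} as a disagreement with atomistic glasses, comes from holding $\tau$ fixed.
\end{itemize}

Some upper limit on $\Lambda$ is necessary. Follow all $M$ initial structures together during the first quarter cycle. When they occupy $k$ tracks, this number drops by one at rate $\tau k(k-1)/M$. They all merge after a mean strain $(M-1)/\tau$, and if they do so within the quarter cycle, $P$ is a constant map. Thus $\Prob(R>0)\le M/\tau\gamma_{max}$, and the model is absorbing again for $\Lambda\gg M$.

\subsection{Bounded stability ranges}

Let the support of $W$ have a finite upper end $w$. Then $q>0$ exactly when $\gamma_{max}<w/2$. By Eq.~\eqref{crude} and Result 1, the limit of $R$ jumps from $0$ to $1$ at
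\begin{equation}
\gamma_c=w/2 ,
\end{equation}
with no rescaling of $\tau$.

Near $\gamma_c$, both $c$ and $\nu$ are bounded away from zero and infinity. If $\Prob(W>w-x)$ is of order $x^\beta$ for small $x$, then $q$ is of order $(\gamma_c-\gamma_{max})^{\beta+1}$. The transient therefore diverges as $(\gamma_c-\gamma_{max})^{-(\beta+1)}$. The divergence is cut off in a window of width $M^{-1/(2\beta+2)}$, where orbits with periods of order $\sqrt M$ take over.

For example, if all widths equal $w$ and $\gamma_{max}\le\gamma_c$, Eqs.~\eqref{stat}--\eqref{c} give $p=2v/L^2$, $m=2v/L$, $\nu=3/2$ and $c=2/3$. Hence
\begin{equation}
z_M=\Big(1-\frac{\gamma_{max}}{\gamma_c}\Big)\sqrt{\frac{3M}2},\qquad T=\sqrt{\frac M6}.
\end{equation}

\section{RESULTS: memory effects}
\label{memory}

We now assume that $W$ has a density $\rho$. A training block consists of one cycle at each of the fixed amplitudes $\gamma_1>\gamma_2>\dots>\gamma_d$, in this order. Reference~\cite{ffs15} uses $d=1$ and $d=2$. A uniformly chosen structure is trained with $N$ blocks, and then read with one cycle of amplitude $r$.

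Let $\phi_N(r)$ be the probability that reading changes the structure. Let $A_N$ be the probability that the trained sample is \emph{active}, meaning not elastic at amplitude $\gamma_1$. Both are taken in the limit $M\to\infty$. A memory of $\gamma_i$ is a kink in the reading curve, of strength
\begin{equation}
\kappa_i(N)=\phi_N'(\gamma_i^+)-\phi_N'(\gamma_i^-).
\end{equation}
We consider only kinks at amplitudes with $f(2\gamma_i)>0$, since otherwise no structure withstands the reading cycle. We write $q_1=S(2\gamma_1)$.

\textbf{Result 2.}
\begin{enumerate}
\item \emph{For each such $\gamma_i$ with $i\ge2$, there is a constant $C$ such that, for all $N\ge1$,}
\begin{equation}
C^{-1}A_{N-1}\le\kappa_i(N)\le C A_{N-1}.
\label{kink}
\end{equation}
\item \emph{If $q_1=0$, then $A_N=1$, and all these memories persist as $N\to\infty$.}
\item \emph{If $q_1>0$, then $A_N\le(1-q_1)^{N+1}$, so all these memories decay exponentially. The reading curve tends to}
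\begin{equation}
\phi_\infty(r)=\max\Big\{0,\ 1-\frac{S(2r)}{S(2\gamma_1)}\Big\}.
\label{phiinf}
\end{equation}
\emph{This limit holds however $M$ and $N$ tend to infinity. It also holds if each distinct trained structure is counted once, as in Ref.~\cite{ffs15}.}
\end{enumerate}

The proof is in Appendix~\ref{appB}.

\subsection{Single memory}

In the original model, Eq.~\eqref{phiinf} vanishes for $r\le\gamma_1$ and equals $1-e^{-2\tau(r-\gamma_1)}$ beyond. The largest amplitude is thus stored permanently, as a kink of strength $2\tau$.

\subsection{Multiple memories}

The smaller memories persist if and only if no structure is stable over the largest cycle. For bounded ranges, this means $\gamma_1\ge\gamma_c$. That continued activity sustains multiple memories was found in simulations of suspensions by Keim, Paulsen and Nagel~\cite{keim11,keim13}. Equation~\eqref{kink} proves a quantitative form of their principle for the present models.

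In the original model $q_1>0$ at every amplitude. Its multiple memories, described as persistent in Ref.~\cite{ffs15}, are therefore transient in the thermodynamic limit. This does not conflict with the numerical data of that work, obtained for $M=10^4$, $\tau=0.04$ and $\gamma_1=60$. For these values Eq.~\eqref{zexp} gives $z_M\approx1.8$, which lies inside the critical window. Result 1 concerns a single amplitude, but it suggests that at this size an appreciable fraction of samples stays active forever.

\section{Conclusions}
\label{concl}

We have shown that the TM model has a sharp transition, and have determined its location, its fluctuations and its time scales. The distribution of stability ranges enters only through $q$, $c$ and $\nu$. It decides whether $\gamma_c$ grows with $M$, while the limit laws are the same for the whole class.

The solution also shows what these models lack. Their absorbing states are elastic, and in the absorbing phase they keep a single memory. Atomistic glasses below yielding have limit cycles that contain plastic events, and keep several~\cite{ffs14,adhikari,msdr}. No choice of stability ranges within our class reproduces this. A natural next step is to correlate the targets, so that a reverse jump can undo a forward one. We have not treated such correlations, the $NK$ model of Ref.~\cite{ffs15}, or amplitudes with $M^{1/10}<\Lambda\lesssim M$.

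\appendix

\section{Details of the proof of Result 1}
\label{appA}

We set $\tau=1$, so that $\Lambda=L$, and take $q\le1/2$. Since $q\ge1-L$, we have $L\ge1/2$. Constants $C$ do not depend on $M$ or $L$. By Eq.~\eqref{cbound},
\begin{equation}
\sqrt M\le J\le2\sqrt{LM}.
\label{Jb}
\end{equation}
We use three standard tools: regeneration of Markov chains~\cite{nummelin}, exploration of a random map along successive orbits~\cite{ap}, and the martingale approach to Poisson limits~\cite{brown}.

\subsection{The chain $Q$}

We show that $Q$ has a unique stationary law $\pi$, that $\nu\le CL$, and that for every $|g|\le1$ there is a function $\hat g$ with
\begin{equation}
\hat g-Q\hat g=g-\pi g,\qquad |\hat g|\le CL .
\label{poisson}
\end{equation}

Since $f\le1$, a step keeps its direction and advances by less than $1/4$ with probability at most $1/2$. From any state, the mean number of steps to the next reversal is thus at most $2(4L+1)$. This also bounds $\nu$.

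Let $B=\{(u,+):u>L-1/4\}$. The function $f$ is non-increasing. From $(u,+)\notin B$, the probability of stepping into $B$ is therefore at least $f(L-u)/[4(1-q)]$. By Eq.~\eqref{hyp}, the probability of a reversal is at most $\bar wf(L-u)/(1-q)$. Each upward sweep thus visits $B$ with probability at least $1/(1+4\bar w)$, wherever it starts.

From $B$, the next state has density at least $f(1/2)$ on $(1/4,1/2)\times\{-\}$, and $f(1/2)>0$ because $\E W=1$. We may thus draw this state, with probability $f(1/2)/4$, from the uniform law $\lambda$ on that set. Call this a regeneration. By the preceding bounds, the number $\eta$ of steps to the first regeneration has mean at most $CL$ from any state.

The chain is therefore positive recurrent, and $\pi$ is the normalized occupation measure between regenerations. Put $\hat g(x)=\E_x\sum_{j=0}^{\eta-1}[g(X_j)-\pi g]$. Then $\lambda\hat g=0$, and conditioning on the first step gives Eq.~\eqref{poisson}.

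\subsection{Exploring the landscape}

We have $M_e/M\to0$ in probability. The variable $JM_e/M$ has mean $z_M$ and variance at most $z_MJ/M$, so it tends to $z$ in probability. If $z=\infty$, then $qM\to\infty$ and $M_e/qM\to1$. We condition on the set of elastic tracks, and may assume that these limits hold. Let $M'=M-M_e$.

Define a sequence of steps as follows, starting from $X_1=(L/2,+)$. At step $j$, draw a uniform non-elastic track. Let $e_j$ be the exit through which a system placed on that track at $X_j$ leaves its structure. We record with $e_j$ the range of that structure.
\begin{itemize}
\item If $e_j$ is new, let $X_{j+1}$ be its position and direction.
\item If $e_j$ first occurred at step $i<j$, call step $j$ a \emph{closure onto} $i$. Restart with a new sample at $X_{j+1}=(L/2,+)$.
\end{itemize}
Let $\Gamma\ge1$ be an independent geometric variable of parameter $M_e/M$. It represents the first draw of an elastic track, and $\Gamma/J$ tends to an exponential variable of rate $z$.

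No target is consulted twice in this procedure. Before step $\Gamma$, it therefore has exactly the law of the frozen dynamics of successive, independently chosen samples in one landscape. Each sample is followed until it meets its own past or that of an earlier sample.

Let $\mathcal F_j$ contain the first $j$ draws and all the intervals of the tracks drawn. Let $|g(X,e)|\le1$, where $g$ may depend on $\mathcal F_n$. Write $g_1(X)$ for its mean when $e$ comes from a newly generated non-elastic track, and $\langle g\rangle=\pi g_1$. We claim that, for $n<n'\le K$,
\begin{equation}
\E\Big|\sum_{j=n+1}^{n'}\big[g(X_j,e_j)-\langle g\rangle\big]\Big|\le\Delta_K,
\label{avg}
\end{equation}
where $\Delta_K=CL(\sqrt K+K^2/M)$.

Indeed, by Eq.~\eqref{poisson} the summand equals $D_j+\hat g_1(X_j)-\hat g_1(X_{j+1})$, with
\[
D_j=g(X_j,e_j)-g_1(X_j)+\hat g_1(X_{j+1})-Q\hat g_1(X_j).
\]
The telescoping part contributes at most $CL$, and $|D_j|\le CL$. Given $\mathcal F_{j-1}$, the track drawn at step $j$ is new with probability at least $1-K/M'$. In that case there is no closure, $X_{j+1}$ has law $Q(X_j,\cdot)$, and $D_j$ has mean zero. Thus $|\E(D_j|\mathcal F_{j-1})|\le CLK/M$. The centered $D_j$ are orthogonal, so their sum has mean modulus at most $CL\sqrt K$. This proves Eq.~\eqref{avg}.

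For $K=O(J)$, Eq.~\eqref{Jb} and $L\le M^{1/10}$ give
\begin{align}
\frac{J\Delta_K}{M}&\le C\Big(\frac{L^{7/4}}{M^{1/4}}+\frac{L^{5/2}}{M^{1/2}}\Big)\to0,\label{err1}\\
\frac{\nu\Delta_K}{J}&\le C\Big(\frac{L^{2}}{M^{1/4}}+\frac{L^{5/2}}{M^{1/2}}\Big)\to0 .\label{err2}
\end{align}

\subsection{Statistics of closures}

Let $k(e,X)=1$ if a jump at $X$ onto the track carrying $e$ leads to the exit $e$, and $k=0$ otherwise. If $i<j$ is not itself a closure, then given $\mathcal F_{j-1}$, step $j$ closes onto $i$ with probability exactly $k(e_i,X_j)/M'$.

Put $\psi(e)=\pi k(e,\cdot)$. For an exit at position $v$ of a structure of width $W$, we have $\psi=m(v,W)/2$. A given track yields the exit $e$ with probability $\psi(e)$ when $X$ has law $\pi$. Hence $\langle\psi\rangle=\E\sum_e\psi(e)^2$, summed over the exits of one non-elastic track that lie within the strain range. In each direction these exits have density $1/(1-q)$ in $v$, and their widths are distributed as $W$. Comparison with Eq.~\eqref{c} gives $\langle\psi\rangle=c$.

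Fix $0<s\le t$, and let $K=\lfloor tJ\rfloor$. Consider
\begin{equation}
H(s,t)=\frac1{M'}\sum_{i\le sJ}\ \sum_{i<j\le K}k(e_i,X_j).
\end{equation}
For each $i$, apply Eq.~\eqref{avg} with $n=i$ and $g=k(e_i,\cdot)$. This replaces the inner sum by $(K-i)\psi(e_i)$. Next write
\[
\sum_{i\le sJ}(K-i)\psi(e_i)=\sum_{n<K}\ \sum_{i\le\min(n,sJ)}\psi(e_i),
\]
and apply Eq.~\eqref{avg} to each inner sum, replacing $\psi(e_i)$ by $c$. The total mean error in $H$ is $O(J\Delta_K/M)$, which vanishes by Eq.~\eqref{err1}. Since $cJ^2/M'\to1$,
\begin{equation}
H(s,t)\to st-s^2/2\quad\text{in probability}.
\label{H}
\end{equation}
The indices $i$ that are themselves closures number at most $K^2/M'$ on average. Each contributes at most $K/M'$ to $H$, so removing them does not change the limit.

Represent a closure of $j$ onto $i$ by the point $(i/J,j/J)$. By Eq.~\eqref{H}, the conditional intensity of these points converges to Lebesgue measure on the wedge $0<s<t$. We now show that the points converge to a Poisson process with that intensity.

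Let $\theta$ be a continuous function on the plane, with compact support and values in $[0,1]$. Let $V_j=\theta(i/J,j/J)$ if $j$ closes onto $i$, and $V_j=0$ if $j$ is not a closure. The variables $v_j=\E(V_j|\mathcal F_{j-1})$ are uniformly $O(J/M)$, and $\sum v_j\to\int\theta$ in probability, the integral being over the wedge. The product $\prod(1-V_j)/(1-v_j)$ is a martingale of mean one. Stopped just before $\sum v_j$ exceeds $1+\int\theta$, it is uniformly bounded, and the stopping occurs with vanishing probability. Therefore
\begin{equation}
\E\prod_j(1-V_j)\to e^{-\int\theta},
\end{equation}
which is the generating functional of the Poisson process.

Order the limiting points $(s_k,t_k)$ by increasing $t_k$. Then $(s_1,t_1)$ has density $e^{-t^2/2}$ on the wedge, and $t_k^2/2$ is a sum of $k$ independent unit exponentials.

\subsection{From jumps to cycles}

Let $U_n$ be the number of steps $j\le n$ in which $e_j$ and $X_j$ have opposite directions. There are two such reversals per cycle. By Eqs.~\eqref{avg} and \eqref{err2}, $U_{\lfloor tJ\rfloor}/2T\to t$ in probability. Since $U_n$ is monotone, the convergence is uniform for bounded $t$. Also $T\ge\sqrt M/CL\to\infty$.

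Suppose that the first closure, of $j$ onto $i$, precedes $\Gamma$. The sample then repeats the distinct exits $e_i,\dots,e_{j-1}$ forever, and never returns to the earlier ones. Its period is $(U_j-U_i)/2$ and its transient is $U_i/2+O(1)$. If $\Gamma$ comes first, the sample is absorbed after $U_\Gamma/2+O(1)$ cycles. The independence of $\Gamma$ and the closures now gives Eqs.~\eqref{abs} and \eqref{per}, with $\ell=t_1-s_1$. This proves item 2.

If $z=\infty$, then $\Gamma$ comes first with probability tending to one, and $q\Gamma$ tends to a unit exponential. For $K=O(1/q)$,
\[
\nu q\Delta_K\le CL^2\Big(\sqrt q+\frac{J}{z_MM}\Big)\to0,
\]
because Eq.~\eqref{hyp} implies $q\le e^{-L/\bar w}$. Hence $\nu qU_\Gamma-q\Gamma\to0$ in probability. As $\nu q\to0$, item 3 follows.

Finally, $\E R^k$ is the probability that $k$ independent samples all end on orbits of period greater than one. This fails if $\Gamma$ comes no later than the $k$th closure. Otherwise each sample closes an orbit or joins an earlier sample. The orbits so formed have diverging periods, since the limiting points lie off the diagonal. Thus $\E R^k\to\E e^{-zt_k}$, which is zero for $z=\infty$. For finite $z$, the identity $\E e^{-x/G^2}=e^{-\sqrt{2x}}$ gives
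\[
\E e^{-zt_k}=\E e^{-z^2t_k^2/2G^2}=\E\Big(1+\frac{z^2}{G^2}\Big)^{-k}.
\]
Moments determine a law on $[0,1]$, so Eq.~\eqref{law} follows. For $k=1$ we get $\int_0^\infty te^{-zt-t^2/2}dt=F(z)$. This proves item 1.

\section{Details of the proof of Result 2}
\label{appB}

We measure time by the accumulated strain. Constants may depend on the amplitudes and on $\rho$, but not on $N$. Fix $\delta>0$ with $6\delta<\gamma_d$ and $f(4\delta)>0$.

\subsection{The reading curve}

Consider the process in which every draw produces a newly generated track. After each jump, there is no further jump for a time $\delta$ with probability at least $S(2\delta)>0$. The number of jumps in a bounded time thus has bounded mean. For fixed $N$, the probability that the TM model draws some track twice during training and reading therefore vanishes as $M\to\infty$. The two processes agree in this limit, and reading changes a sample exactly when its range does not contain $[-r,r]$.

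Let $n(t)$ be the mean number of jumps between time $t$ and the end of training. It is continuous, because the ends of a new range have continuous distributions. For $a,b>0$, let $t^*(a,b)$ be the last training time at which the strain lies outside $(-a,b)$, or $0$ if there is none.

By Eq.~\eqref{fresh}, a draw made at any strain in $(-a,b)$ produces this range with density $\tau\rho(a+b)$. The structure survives to the end of training if and only if the strain never leaves it again. The final range thus has density $\tau\rho(a+b)h(a,b)$, with
\begin{equation}
h(a,b)=\mathbf 1_{a,b>\gamma_1}+n\big(t^*(a,b)\big).
\end{equation}
The first term comes from the initial draw.

The probability $1-\phi_N(r)$ is the integral of this density over $a,b>r$. Using $\min(a,b)$ and $W=a+b$ as variables, we obtain
\begin{multline}
\phi_N'(r)=\tau\int_{2r}^\infty\rho(W)\,\big[h(r,W-r)\\
+h(W-r,r)\big]\,dW .
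\label{slope}
\end{multline}
The function $h$ is bounded, and is continuous except for jumps across the lines $a=\gamma_i$ and $b=\gamma_i$. By dominated convergence, $\phi_N'$ is continuous away from the training amplitudes and has one-sided limits at them.

\subsection{Strength of the kinks}

Let $i\ge2$. Denote by $n_*$ the mean number of jumps in the last block, and by $n_i$ the mean number in the first quarter of its $i$th cycle.

As $r$ increases through $\gamma_i$, the time $t^*$ in each term of Eq.~\eqref{slope} can only move backward. It stays in the last block, because $\gamma_i<\gamma_1$. Each term thus increases by an amount between $0$ and $n_*$. In the first term $b=W-r>\gamma_i$, and $t^*$ moves from the lower turning point of cycle $i$ to a time before that cycle. This term increases by at least $n_i$. Therefore
\begin{equation}
f(2\gamma_i)\,n_i\le\kappa_i(N)\le2f(2\gamma_i)\,n_* .
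\end{equation}

A sample jumps in the last block if and only if it is active at the start of it, and it then jumps during the first cycle. Given that jump, the mean number of further jumps in the block is bounded. Hence $n_*\le CA_{N-1}$.

For the lower bound, we claim that each jump is followed by another after a time between $\delta$ and $6\delta$, with probability at least $\delta f(4\delta)$. Let $x$ be the distance to the next turning point. If $x\ge2\delta$, it suffices that $\delta<W_+<2\delta$. If $x<2\delta$, it suffices that $W_+>x$ and $\delta<W_-<2\delta$, and the delay is then $2x+W_-$. By Eq.~\eqref{fresh}, either event has at least the stated probability.

A bounded number of such steps in succession leads from any jump in the first cycle to a jump in the first quarter of cycle $i$, since that quarter lasts longer than $6\delta$. Thus $n_i\ge A_{N-1}/C$, which proves Eq.~\eqref{kink}.

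\subsection{Long training}

If $q_1=0$ there are no elastic structures, so $A_N=1$.

If $q_1>0$, each draw is elastic with probability $q_1$. A sample that is active after $N$ blocks has made at least $N+1$ draws, all non-elastic. Hence $A_N\le(1-q_1)^{N+1}$. The range of an absorbed sample has density $\tau\rho(a+b)/q_1$ on $a,b>\gamma_1$. It contains $[-r,r]$ with probability $1-\phi_\infty(r)$, so $|\phi_N-\phi_\infty|\le A_N$.

The number of draws made in training is bounded by a geometric variable that does not depend on $N$. The limit $M\to\infty$ is therefore uniform in $N$, and the order of limits is immaterial.

Lastly, the set of distinct trained structures contains all the elastic ones, which number $q_1M+o(M)$. Its other members are no more numerous than the initial structures that remain active, whose mean number is $o(M)$ as $M,N\to\infty$. By the law of large numbers, the fraction of elastic structures whose range contains $[-r,r]$ tends to $1-\phi_\infty(r)$. Any other elastic structure can return to itself under reading only if a track is drawn twice, which has vanishing probability. The fraction of distinct trained structures changed by reading thus tends to $\phi_\infty(r)$ in probability.

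\end{document}
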